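\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary approach to configurations of eigenpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beorchia and Mir\'o-Roig proved that the eigenscheme of a general tensor in $\PP^n$ is cut out by two smooth determinantal curves on a smooth determinantal surface, and they established a converse in $\PP^3$. We give short proofs of both statements, using no description of a Picard group and no separate argument for cubic surfaces. Our converse holds on every smooth surface, and it does not require the curves to be irreducible or arithmetically Cohen--Macaulay, nor their intersection to be reduced.
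\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of tensors, introduced by Lim \cite{Lim} and Qi \cite{Qi}, give rise to special finite subsets of projective space. In coordinates, a tensor of order $d$ on $\CC^{n+1}$ determines $n+1$ forms $g_0,\dots,g_n$ of degree $d-1$, and its \emph{eigenpoints} are the points of $\PP^n$ at which
\begin{equation}\label{eq:eigen}
g_k=\lambda x_k,\qquad k=0,\dots,n,
\end{equation}
for some $\lambda\in\CC$. Eliminating $\lambda$ gives determinantal equations, which define the \emph{eigenscheme}.

The number of eigenpoints of a general tensor was found in \cite{CS}. Their position in the plane is described in \cite{ASS} and \cite{BGV}, and the equations of eigenschemes are characterized in \cite{BGV2}. Question 16 of \cite{RS} asks for the position of the $15$ eigenpoints of a cubic surface, and a first study appears in \cite{CGKS}. In response to that question, Beorchia and Mir\'o-Roig \cite{BM} proved a theorem in two parts. First, a general eigenscheme in $\PP^n$ is a complete intersection of two determinantal curves on a determinantal surface \cite[Theorem 3.2]{BM}. Second, in $\PP^3$, a complete intersection of two curves with the right invariants is an eigenscheme, provided that not too many of its points lie on a surface of degree $d-1$ \cite[Theorem 3.4]{BM}.

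The only proofs we know are those of \cite{BM}. For the first part, they find the class of the curves from the Picard group of a determinantal surface \cite{KMR} and from \cite{G}, compute its self-intersection, and compare it with the count of \cite{CS}. For the second, they use the Noether--Lefschetz type theorem of \cite{L} when $d\ge4$ and the classification of \cite{PT} when $d=3$. They then build free resolutions with a mapping cone and the Horseshoe Lemma.

In this note we prove both parts without these tools, see Theorems \ref{thm:direct} and \ref{thm:converse}. The second one comes out in a stronger form; in particular, the surface need not be general.

Our starting point is that the equations of the two curves include all the equations of the eigenscheme but one, and that this last one is locally redundant (Lemma \ref{lem:minors}). Together with generic smoothness, this gives the first part. For the converse, the Riemann--Roch theorem produces a line $L$ on the surface (Lemma \ref{lem:line}). The eigenvalue $\lambda$ then appears as a rational section of $\sO(d-2)$ on the surface with a simple pole along $L$, and restriction to $L$ puts the equations of the two curves in the form \eqref{eq:eigen}.

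Several ideas are borrowed. The curves and surfaces are those of \cite{BM}, and so is the plan of the converse: find the class of the curves, assemble a matrix, and check that its linear entries are independent (see also \cite[Corollary 2.9]{BGV2}). Lemma \ref{lem:minors} is a form of Kronecker's rule on bordered minors. Inequality \eqref{eq:noether} is a special case of Max Noether's theorem on linear series on plane curves \cite{H2}. We prove it directly by a growth argument in the style of Castelnuovo, of the kind used in \cite{GP} and \cite{Har} to describe space curves of maximal genus.

\vskip 2mm
\noindent{\bf Notation.} We fix integers $n,d\ge3$, and write $R_k$ for the forms of degree $k$ in $R=\CC[x_0,\dots,x_n]$. Let $N$ be a matrix with two rows, the first with entries in $R_1$ and the second with entries in $R_{d-1}$. Its $2\times2$ minors generate an ideal $I_2(N)$, which defines a subscheme $\Delta(N)\subset\PP^n$. Columns are numbered from $0$. Deleting column $i$ gives the matrix $N_i$, and deleting columns $i$ and $j$ gives $N_{ij}$. All intersections are scheme-theoretic, and aCM stands for arithmetically Cohen--Macaulay.

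\section{Preliminaries}

We recall the definition of an eigenscheme, list the standard facts that we use, and prove two lemmas.

\begin{definition}
A \emph{partially symmetric tensor} of order $d$ is a tuple $T=(g_0,\dots,g_n)$ of elements of $R_{d-1}$. It is \emph{symmetric} if $T=\nabla f$ for some $f\in R_d$. Its \emph{eigenscheme} is $E(T)=\Delta(M)$, where
\begin{equation}\label{eq:M}
M=\begin{pmatrix}x_0&x_1&\cdots&x_n\\ g_0&g_1&\cdots&g_n\end{pmatrix}.
\end{equation}
\end{definition}

Besides adjunction and Riemann--Roch on curves and surfaces, we need the following textbook results.
\begin{itemize}
\item[(a)] A morphism of smooth complex varieties is smooth over a dense open subset of the target \cite[III.10.7]{H1}.
\item[(b)] If $N$ has $m$ columns, then $I_2(N)$ has codimension at most $m-1$, and in case of equality $R/I_2(N)$ is Cohen--Macaulay (\cite{EN}, \cite[Theorem 18.18]{E}). An aCM scheme of positive dimension is connected.
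\item[(c)] A smooth surface $S\subset\PP^3$ of degree $d$, with plane section $H$, has $K_S\sim(d-4)H$ and $\chi(\sO_S)=1+\binom{d-1}{3}$. Every section of $\sO_S(kH)$ is the restriction of a form of degree $k$.
\end{itemize}

\begin{lemma}\label{lem:minors}
Let $i\ne j$. If the entries of $N_{ij}$ have no common zero in $\PP^n$, then
$$\Delta(N)=\Delta(N_i)\cap\Delta(N_j).$$
\end{lemma}

\begin{proof}
Let $l_k,f_k$ be the entries of column $k$, and put $m_{ab}=l_af_b-l_bf_a$. The only minor of $N$ that occurs neither in $N_i$ nor in $N_j$ is $m_{ij}$. For $k\ne i,j$ we have
$$
l_k\,m_{ij}=l_i\,m_{kj}-l_j\,m_{ki},\qquad f_k\,m_{ij}=f_i\,m_{kj}-f_j\,m_{ki}.
$$
At each point some such $l_k$ or $f_k$ is nonzero, so $m_{ij}$ lies locally in the ideal of the other minors.
\end{proof}

\begin{example}
The hypothesis cannot be omitted. The Fermat cubic $x_0^3+\dots+x_3^3$ has $15$ eigenpoints, those with all coordinates in $\{0,1\}$. However, $M_{01}$ vanishes on the line $x_2=x_3=0$, and this whole line lies in $\Delta(M_0)\cap\Delta(M_1)$.
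\end{example}

The second lemma recognizes the class of a line from its intersection numbers.

\begin{lemma}\label{lem:line}
Let $S\subset\PP^3$ be a smooth surface of degree $d$, and let $D$ be a divisor on $S$ with $D\cdot H=1$ and $D^2=2-d$. Then $D$ is linearly equivalent to a line.
\end{lemma}

\begin{proof}
Let $X$ be a smooth plane section of $S$, and put $\sA=\sO_S(-D)|_X$ and $a_k=h^0(\sA(k))$. We claim that
\begin{equation}\label{eq:noether}
a_k\le\binom{k+2}{2}-1\qquad\text{for }0\le k\le d-2.
\end{equation}
This holds at both ends. Indeed, $a_0=0$ because $\deg\sA=-1$, and $a_{d-2}=\binom d2-1$ by Riemann--Roch because $\deg\sA(d-2)=d(d-2)-1>\deg K_X$.

Choose general coordinates $u,v,w$ on the plane of $X$. Then $\Gamma=X\cap\{w=0\}$ consists of $d$ distinct points. The function $y=v/u$ separates them, so it generates the algebra $\CC^\Gamma$. Trivialize $\sA|_\Gamma$, and let $V_k\subseteq\CC^\Gamma$ consist of the functions $(\sigma/u^k)|_\Gamma$ with $\sigma\in H^0(\sA(k))$. Then
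$$
\dim V_k=a_k-a_{k-1},\qquad V_k+yV_k\subseteq V_{k+1}.
$$
Suppose that $k\le d-2$ and $V_k\ne0$. By generality $\Gamma$ avoids the finitely many base points of $\sA(k)$, so $V_k$ contains a unit of $\CC^\Gamma$. If $V_{k+1}=V_k$, then $V_k$ is also an ideal, and hence $V_k=\CC^\Gamma$. Thus, once it is positive, $\dim V_k$ increases strictly until it reaches $d$.

If \eqref{eq:noether} failed for the first time at $k$, we would have $\dim V_k\ge k+2$, and so $a_j-a_{j-1}\ge j+2$ for $k\le j\le d-2$. The right side of \eqref{eq:noether} grows only by $j+1$ at step $j$, so the failure would persist up to $d-2$. This contradiction proves the claim.

Now $h^0(\sO_S(-H-D))=0$, since this divisor has negative degree. Restricting $kH-D$ to $X$ for $k=0,\dots,d-4$ therefore gives
$$
h^0(\sO_S(K_S-D))\le\sum_{k=0}^{d-4}a_k\le\binom{d-1}{3}-(d-3),
$$
the sum being empty if $d=3$. On the other hand, by Riemann--Roch,
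$$
h^0(\sO_S(D))+h^0(\sO_S(K_S-D))\ge\chi(\sO_S)+\frac{D^2-D\cdot K_S}{2}=1+\binom{d-1}{3}-(d-3).
$$
So $D$ is equivalent to an effective divisor of degree one, that is, to a line.
\end{proof}

\section{Eigenschemes as complete intersections}

We first describe general eigenschemes in $\PP^n$, and then prove the converse in $\PP^3$. For a tensor $T$ with matrix $M$ as in \eqref{eq:M}, we follow \cite{BM} and put
$$
C_i=\Delta(M_i),\qquad S_{ij}=\Delta(M_{ij}).
$$
Let $\sT$ be either the vector space of partially symmetric tensors of order $d$, or its subspace of symmetric tensors.

\begin{lemma}\label{lem:smooth}
Let $T\in\sT$ be general, and let $N$ be obtained from $M$ by deleting $r$ columns, with $0\le r\le2$. Then the entries of $N$ have no common zero in $\PP^n$, and $\Delta(N)$ is a smooth aCM scheme of dimension $r$ with saturated ideal $I_2(N)$. It is irreducible if $r>0$.
\end{lemma}

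\begin{proof}
Put $m=n+1-r$ and $U=\CC^{n+1}\setminus\{0\}$. For each $p\in U$ the linear map $\sT\to\CC^{n+1}$, $T\mapsto T(p)$, is onto. Indeed, fix $a\in R_1$ with $a(p)=1$, and let $b$ run through the linear forms vanishing at $p$. The gradients of $a^d/d$ and $a^{d-1}b$ at $p$ are $\nabla a$ and $\nabla b$, and these span $\CC^{n+1}$. As the first row of $N(p)$ consists of $m$ of the coordinates of $p$, it follows that
$$
U\times\sT\longrightarrow\Mat_{2\times m}(\CC),\qquad(p,T)\longmapsto N(p),
$$
is a submersion.

The matrices of rank $0$ and of rank $1$ form smooth subvarieties of codimensions $2m$ and $m-1$, and away from the zero matrix the second is cut out, as a scheme, by the $2\times2$ minors. Their preimages in $U\times\sT$ are smooth of the same codimensions. Apply (a) to the projections of these preimages to $\sT$, and pass from $U$ to $\PP^n$. We find that, for general $T$, the loci in $\PP^n$ where $N$ has rank $0$ and rank $1$ are empty or smooth of pure codimensions $2m$ and $m-1$, respectively.

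Since $2m\ge2n-2>n$, the first locus is empty, and so the second is $\Delta(N)$. By (b), it is nonempty because $m-1\le n$, and $R/I_2(N)$ is Cohen--Macaulay of dimension $r+1$. In particular $I_2(N)$ is saturated. If $r>0$, then $\Delta(N)$ is smooth and connected, hence irreducible.
\end{proof}

The first part of the theorem of Beorchia and Mir\'o-Roig follows at once.

\begin{theorem}[{\cite[Theorem 3.2]{BM}}]\label{thm:direct}
Let $n,d\ge3$, and let $Z\subset\PP^n$ be the eigenscheme of a tensor of order $d$ that is general among partially symmetric tensors or among symmetric tensors. For all $i\ne j$, the schemes $C_i$ and $C_j$ are smooth irreducible aCM curves on the smooth irreducible surface $S_{ij}$, and $Z$ is their complete intersection:
$$Z=C_i\cap C_j.$$
\end{theorem}

\begin{proof}
The minors of $M_{ij}$ are among those of $M_i$ and among those of $M_j$, so $C_i,C_j\subset S_{ij}$. By Lemma \ref{lem:smooth}, these three schemes have the stated properties, $Z$ is finite and reduced, and the entries of $M_{ij}$ have no common zero. Lemma \ref{lem:minors} now gives $Z=C_i\cap C_j$.
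\end{proof}

We turn to the converse, and from now on $n=3$.

\begin{theorem}\label{thm:converse}
Let $S\subset\PP^3$ be any smooth surface of degree $d\ge3$. Let $C,C'$ be effective divisors on $S$ without common components, and put $Z=C\cap C'$. Assume that
\begin{enumerate}
\item no subscheme of $Z$ of length $(d-1)(d^2-d+1)$ is contained in a surface of degree $d-1$;
\item $C\sim C'$;
\item $C$ and $C'$ have degree $d^2-d+1$;
\item $C$ and $C'$ have arithmetic genus $d^3-\frac72d(d-1)-1$.
\end{enumerate}
Then $Z=E(T)$ for a partially symmetric tensor $T$ of order $d$.
\end{theorem}

\begin{proof}
By (3), (4) and adjunction, $C^2=d(d^2-2d+2)$. Hence $D=C-(d-1)H$ satisfies $D\cdot H=1$ and
$$
D^2=d(d^2-2d+2)-2(d-1)(d^2-d+1)+d(d-1)^2=2-d.
$$
By Lemma \ref{lem:line} and (2), there is a line $L\subset S$ such that $C$ and $C'$ are the divisors of two sections $\sigma_2$ and $\sigma_3$ of $\sO_S((d-1)H+L)$.

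Let $l_0=l_1=0$ be linear equations of $L$, and write the equation of $S$ as $l_0f_1-l_1f_0=0$ with $f_0,f_1\in R_{d-1}$. The forms $l_0,l_1,f_0,f_1$ have no common zero, since it would be a singular point of $S$. Let $s$ be a section of $\sO_S(L)$ with divisor $L$. As $l_0,l_1$ generate the ideal of $L$, the sections $u_k=l_k/s$ of $\sO_S(H-L)$, for $k=0,1$, have no common zero. On $S$ we have $u_0f_1=u_1f_0$, so $f_0/u_0$ and $f_1/u_1$ glue to a section $t$ of $\sO_S((d-2)H+L)$. Thus
\begin{equation}\label{eq:factor}
l_k=su_k,\qquad f_k=tu_k\qquad\text{on }S,\quad k=0,1.
\end{equation}
In particular $s$ and $t$ have no common zero, that is, $t$ vanishes nowhere on $L$.

For $j=2,3$, the restriction of $-\sigma_j/t$ to $L$ is therefore a section of $\sO_L(1)$, and we extend it to a linear form $l_j$. Then $\sigma_j+tl_j$ vanishes on $L$, so it is divisible by $s$. By (c) we get
\begin{equation}\label{eq:sigma}
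\sigma_j=sf_j-tl_j\qquad\text{for some }f_j\in R_{d-1}.
\end{equation}
Consider the matrix
$$
N=\begin{pmatrix}l_0&l_1&l_2&l_3\\ f_0&f_1&f_2&f_3\end{pmatrix}.
$$
The minor of its first two columns defines $S$. On $S$, by \eqref{eq:factor} and \eqref{eq:sigma},
$$
l_kf_j-l_jf_k=u_k\sigma_j\qquad\text{for }k=0,1\text{ and }j=2,3.
$$
Since $u_0,u_1$ have no common zero, $\Delta(N_3)=C$ and $\Delta(N_2)=C'$. Lemma \ref{lem:minors} gives $\Delta(N)=Z$.

Suppose that $l_0,\dots,l_3$ are linearly dependent. Then a nontrivial combination $\alpha l_2+\beta l_3$ vanishes on $L$, and by symmetry we may assume $\beta\ne0$. By \eqref{eq:sigma}, $\alpha\sigma_2+\beta\sigma_3$ also vanishes on $L$, so it equals $sh$ with $h\in R_{d-1}$. Then $Z$ is defined on $S$ by $\sigma_2=sh=0$, and it contains $C\cap\{h=0\}$. This scheme is therefore finite, so $h\ne0$ and its length is $(d-1)H\cdot C=(d-1)(d^2-d+1)$. This contradicts (1).

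Hence $(l_0,\dots,l_3)B=(x_0,\dots,x_3)$ for some $B\in\mathrm{GL}_4(\CC)$. For $T=(f_0,\dots,f_3)B$ we conclude that $E(T)=\Delta(NB)=\Delta(N)=Z$.
\end{proof}

\begin{remark}
Theorem \ref{thm:converse} contains \cite[Theorem 3.4]{BM}. That statement assumes in addition that $Z$ is reduced, that the curves are irreducible and aCM, and that $S$ is general among the surfaces containing a line. For reduced $Z$, our conditions (1)--(4) are the four conditions imposed there. In the proof above, the quotient $t/s$ plays the role of the eigenvalue $\lambda$ in \eqref{eq:eigen}: away from $L$, the two curves have equations $f_j=(t/s)\,l_j$ on $S$.
\end{remark}

\end{document}
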